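\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\genus}{\operatorname{genus}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gp}[3]{(#1\cdot #2)_{#3}}

\title{Genus $n$ Wicks forms over hyperbolic groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wicks showed in 1962 that every commutator in a free group is conjugate to a word of one fixed shape. Duncan and Fulthorp later found corresponding ``Wicks forms'' for products of commutators and products of squares in any hyperbolic group. We give a short, self-contained proof of their two theorems, with the same constants. The forms are read off from a maximal family of short arcs on a surface bounded by the given element. The proof also shows that the first of the two alternatives in these theorems is never needed.
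\end{abstract}

\section{Introduction}

By a theorem of Wicks \cite{wicks62} from 1962, the commutators of a free group are the conjugates of the cyclically reduced words $ABCA^{-1}B^{-1}C^{-1}$. Goldstein and Turner \cite{GT} and Culler \cite{Culler} used surfaces to treat elements of higher genus, and Vdovina \cite{vdovina} obtained forms of every orientable genus over free products.

The study of quadratic equations over hyperbolic groups goes back to Lysionok \cite{lysionok}, Ol'shanskii \cite{ols} and Grigorchuk and Lysionok \cite{GL}. Forms for elements of genus $n$ in these groups were constructed by Fulthorp \cite{Fulthorp} in the orientable case, and by Duncan and Fulthorp \cite{DF} in both cases. They show that such an element has a conjugate which is either a Wicks form with short labels, or a geodesic word whose subwords are paired off, up to bounded error, in the pattern of a quadratic word. Their proof starts from a shortest labelled Wicks form. Five cut-and-paste inequalities and a matching lemma for thin polygons compare this form with a geodesic, and the error terms are then computed case by case at each vertex. Shortening of Wicks forms also underlies the estimates of Kharlampovich and Vdovina \cite{KV} and the upper bounds of Chakraborty, Choi and Nag \cite{CCN}.

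In this paper we start from the geodesic instead. We span a shortest conjugate of the element by a surface, and place bands with short ends across the surface so as to reach as much of the boundary as possible. One exchange argument shows that little of the boundary is left over, and the bands are then the required form. If the conjugate is short, a single band is enough, and the same exchange argument provides one. The Wicks form appears only at the end, as a record of how the surface has been cut. No result on forms in free groups is used, and the orientable and non-orientable cases are proved together.

Bands joining the boundary of a surface to itself are classical for free groups \cite{GT,Culler}. Arenas and Wise \cite{AW} use bands arising from ideal triangulations to bound the area of surfaces over hyperbolic groups. The exchange property of shortest cutting systems is familiar in computational topology; see Erickson and Whittlesey \cite{EW} and Colin de Verdi\`ere \cite{CdV}. Our contribution is to use it to find the bands.

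Section \ref{sec:defs} contains the definitions and the statements of the theorems. Section \ref{sec:app} records what they say about commutators and squares. The theorems are proved in Section \ref{sec:proof}.

\section{Definitions and Main results}\label{sec:defs}

\subsection{Hyperbolic groups}

Let $H=\langle X\mid S\rangle$, with $X$ finite, and let $d$ be the metric of its Cayley graph. For $g\in H$ put $|g|=d(1,g)$; for a word $w$, let $|w|$ be its number of letters. A word is \emph{$H$-minimal} if it labels a geodesic. Write
\[\gp{x}{y}{z}=\tfrac12\bigl(d(z,x)+d(z,y)-d(x,y)\bigr).\]
We assume throughout that geodesic triangles are \emph{$\delta$-thin}: points of $[z,x]$ and $[z,y]$ at the same distance $s\le\gp{x}{y}{z}$ from $z$ are at most $\delta$ apart. Two standard consequences (cf.\ \cite{GH}) are
\begin{align}
d(z,[x,y])&\le \gp{x}{y}{z}+\delta,\label{eq:near}\\
\gp{x_0}{x_m}{z}&\ge \min_{1\le i\le m}\gp{x_{i-1}}{x_i}{z}-\delta\lceil\log_2m\rceil.\label{eq:chain}
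\end{align}
For the first, the point of $[z,x]$ at distance $\gp{x}{y}{z}$ from $z$ is within $\delta$ of $[x,y]$. For the second, let $m=2$ and call the minimum $s$. The points of $[z,x_0]$ and $[z,x_2]$ at distance $s$ from $z$ are at most $2\delta$ apart, which gives the inequality. The general case follows by bisection.

Let $M$ be the number of elements of $H$ of length at most $4\delta$. The next lemma is Gromov's bound on conjugators (see \cite{GL,BH}), with its usual proof.

\begin{lemma}\label{lem:conj}
Let $u,v\in H$ be conjugate, and let $w$ be a shortest element with $u=wvw^{-1}$. Then $|w|\le\frac12(|u|+|v|)+M$. If $|w|>\frac12(|u|+|v|)$, then $|y^{-1}uy|\le4\delta$ for some $y$ with $|y|\le\frac12(|u|+1)$.
\end{lemma}

\begin{proof}
By minimality $|u^{\pm1}w|\ge|w|$. Put $\sigma=|u^{-1}w|-|w|\ge0$ and
\[\alpha=\gp{u}{w}{1}=\tfrac12(|u|-\sigma),\qquad \beta=\gp{u}{uw}{w}=\tfrac12(|v|+\sigma).\]
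Let $s$ be an integer with $\alpha\le s\le|w|-\beta$, and let $w_s$ be the point of $[1,w]$ at distance $s$ from $1$. The triangles $1,u,w$ and $u,w,uw$ give $d(w_s,uw_{s+\sigma})\le2\delta$. Hence $|w|\le|uw|\le|w|-\sigma+2\delta$, so $\sigma\le2\delta$ and $|w_s^{-1}uw_s|\le4\delta$. The elements $w_s^{-1}uw_s$ are distinct, since otherwise a segment could be removed from $w$. So there are at most $M$ such integers $s$. As $\alpha,\beta\in\frac12\ZZ$, it follows that $|w|\le\alpha+\beta+M$. If $|w|>\alpha+\beta$, then $s=\lceil\alpha\rceil$ is such an integer, and we take $y=w_s$.
\end{proof}

\subsection{Genus, quadratic words and Wicks forms}

Surfaces are compact and connected. A surface with $t$ boundary components and Euler characteristic $2-2g-t$ has \emph{genus} $g$, so the M\"obius band has genus $1/2$. Its \emph{type} is $+$ if it is orientable and $-$ if not.

Let $Y$ be the presentation complex of $H$. Words $w_1,\dots,w_t$ \emph{bound} a surface $T$ if, under some map $T\to Y$, the boundary components of $T$ read $w_1,\dots,w_t$. When $T$ is orientable they must be read in the directions induced by an orientation. The least genus of such a surface of type $\pm$ is $\genus^\pm_H(w_1,\dots,w_t)$. By the classification of surfaces, this is the least $g$ for which a product of conjugates of the $w_i$ is a product of $g$ commutators or, respectively, of $2g\ge1$ squares.

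A non-empty word $U$ over an auxiliary alphabet is \emph{quadratic} if each of its letters occurs exactly twice, with exponents $\pm1$. Gluing the edges of a polygon labelled $U$ gives a closed surface, in which the edges form a graph $\Gamma_U$. The \emph{genus} and \emph{type} of $U$ are those of this surface. A regular neighbourhood $N_U$ of $\Gamma_U$ has one boundary component, and consists of a disk for each vertex and a rectangle for each edge. Each rectangle has two \emph{sides}, on $\partial N_U$, and two \emph{ends}, on the disks.

A quadratic word $W$ is a \emph{Wicks form} if, as a cyclic word, it is reduced and has no two disjoint subwords $xy$ and $(xy)^{\pm1}$ of length two. A failure of these conditions produces a vertex of degree $1$ or $2$. Thus $W$ is a Wicks form if all vertices of $\Gamma_W$ have degree at least $3$, and also if $W=A^{\pm2}$. A \emph{specialisation} of $W$ is a quadratic word obtained by deleting a set of letters, possibly empty. A labelling $\theta$ of the letters of $W$ by words over $X$ is \emph{cancellation free} if $\theta(W)$ is cyclically reduced as written. Labels may be empty, here and below.

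\subsection{Extension of a quadratic word over $H$}

\begin{definition}[{\cite[Sections 2.5 and 2.6]{DF}}]\label{def:ext}
An \emph{extension} $\psi$ of a quadratic word $U$ labels the sides and ends of the rectangles of $N_U$ by $H$-minimal words, in such a way that
\begin{enumerate}[(a)]
\item\label{it:a} the boundary label of each rectangle is trivial in $H$, and
\item\label{it:b} the word $\psi(U')$, read along the sides in the order given by $U$, is cyclically reduced as written.
\end{enumerate}
The \emph{length} of $\psi$ is the total length of the labels of the ends.

Orient the disk of each vertex $v$, and let $w_v$ be the word read along the ends around it. Partition the vertices into classes $V_i$, choose a type $\epsilon_i$ for each class, and put
\[g_i=\genus^{\epsilon_i}_H(w_v:v\in V_i)+|V_i|-1.\]
With these data $\psi$ has \emph{genus} $g=\sum g_i$, provided that
\begin{enumerate}[(a),start=3]
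\item\label{it:c} $g_i\ge1/2$ whenever $V_i$ is a single vertex of degree $1$ or $2$, unless $U=A^{\pm2}$.
\end{enumerate}
\end{definition}

In the notation of \cite{DF}, the boundaries of the rectangles form the graph $\Gamma''_U$ once the gaps between neighbouring corners are collapsed. The sides then form the Hamiltonian cycle $U'$, and the ends around $v$ form the cycle $C_v$.

For each $i$, replace the disks of $V_i$ in $N_U$ by a surface realising the genus used to define $g_i$. This lowers the Euler characteristic by $2g_i$. We call the result the \emph{surface of the extension}, and its type is the \emph{type} of $\psi$. By \ref{it:a}, if $U$ has genus $k$ then
\begin{equation}\label{eq:surface}
\text{the surface of the extension has genus $g+k$ and is bounded by $\psi(U')$.}
\end{equation}

\begin{remark}
Thus $\psi$ is orientable when $U$ is orientable, every $\epsilon_i$ is $+$, and the disks in each class are coherently oriented. The text of \cite{DF} leaves the choice of the $\epsilon_i$ implicit and does not mention coherence, but coherence is needed for the theorem to hold. For example, take $U=AA^{-1}$ over the free group on $a,b$, with sides $ab$ and $b^{-1}a$ and both ends $b$. Orienting the disks incoherently gives the pair $(b,b^{-1})$, of orientable genus $0$, although $\psi(U')=aba^{-1}b$ is not a product of commutators.
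\end{remark}

\subsection{The main theorems}

For positive $n\in\frac12\ZZ$, let $K=12n-6$ if $n\ge1$ and $K=2$ if $n=1/2$, and put
\[l=\delta(\log_2K+1),\qquad \lambda=\delta\lceil\log_28n\rceil.\]
Then $2\delta\le\lambda\le l$. This is checked directly for $n\le1$, and follows from $8n\le K$ for $n\ge3/2$.

The following statement combines the two main theorems of \cite[Section 2.7]{DF}. The identity, which is an empty product, is excluded.

\begin{theorem}[Duncan and Fulthorp]\label{thm:DF}
Let $1\ne h\in H$ and fix a type $\pm$. Then $\genus^\pm_H(h)=n$ if and only if $n$ is the least positive element of $\frac12\ZZ$ with the following property. There are words $F,R$ with $h=_HRFR^{-1}$, and a Wicks form $W$ of type $\pm$ and genus $n$, for which \ref{it:1} or \ref{it:2} holds.
\begin{enumerate}
\item\label{it:1} $F=\theta(W)$ for a cancellation free labelling $\theta$ whose labels have length at most $12l+M+4$, and $|R|\le|h|/2+6l+3M/2+2\delta+7/2$.
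\item\label{it:2} $F$ is $H$-minimal, $|R|\le|h|/2+2\delta$ and $F=_H\psi(U')$. Here $U$ is a specialisation of $W$, of genus $k$, and $\psi$ is an extension of $U$ of type $\pm$, genus $n-k$ and length at most $2K(12l+M+4)$.
\end{enumerate}
\end{theorem}

We deduce it from a sharper statement.

\begin{theorem}\label{thm:main}
Let $1\ne h\in H$ and $\genus^\pm_H(h)=n<\infty$. Then alternative \ref{it:2} of Theorem \ref{thm:DF} holds, with $F$ and $\psi(U')$ identical as words.

If the shortest words conjugate to $h$ are longer than $K(4\lambda+1)$, then $F$ may be taken to be a cyclic permutation of any prescribed one of them, with $\psi$ of length at most $K(6\lambda+1)$.
\end{theorem}

\section{Applications}\label{sec:app}

For long conjugacy classes, Theorem \ref{thm:main} gives the forms listed in \cite[Section 3]{DF} with bounds that depend on $\delta$ alone. In this section $F$ is a shortest word in its conjugacy class.

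\subsection{Forms for Commutators}

\begin{proposition}
If $F$ represents a commutator and $|F|>72\delta+6$, then a cyclic permutation of $F$ has one of the following forms, where the $\xi_i$ and $\rho_i$ have total length at most $108\delta+6$.
\begin{enumerate}
\item $A_1A_2^{-1}$, where $A_1=_H\xi_1^{-1}A_2\xi_2$ and $\xi_1,\xi_2$ are conjugate in $H$.
\item $A_1B_1A_2^{-1}B_2^{-1}$, where $A_1=_H\xi_1A_2\xi_3$, $B_1=_H\xi_4B_2\xi_2$ and $\xi_1\xi_2\xi_3\xi_4=_H1$.
\item $A_1B_1C_1A_2^{-1}B_2^{-1}C_2^{-1}$, where $A_1=_H\xi_1A_2\rho_1$, $B_1=_H\rho_2B_2\xi_2$, $C_1=_H\xi_3C_2\rho_3$ and $\xi_1\xi_2\xi_3=_H\rho_1\rho_2\rho_3=_H1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $K=6$ and $\lambda=3\delta$. Up to renaming, $U$ is $AA^{-1}$, $ABA^{-1}B^{-1}$ or $ABCA^{-1}B^{-1}C^{-1}$. In the first case $g=1$, so by \ref{it:c} the two vertices form one class, and their words bound an annulus. In the other cases $g=0$, so each $w_v$ is trivial in $H$.
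\end{proof}

\subsection{Forms for Squares}

\begin{proposition}
If $F$ represents a square and $|F|>16\delta+2$, then a cyclic permutation of $F$ has the form $A_1A_2$, where $A_1=_H\xi A_2\xi$ and $|\xi|\le12\delta+1$.
\end{proposition}

\begin{proof}
Here $K=2$, $\lambda=2\delta$, $U=A^{\pm2}$ and $g=0$. So the two ends represent the same element $\xi$.
\end{proof}

\section{Proof of Theorems \ref{thm:DF} and \ref{thm:main}}\label{sec:proof}

\subsection{Decomposition into bands and polygons}

Let a word $F$ bound a surface $\Sigma$ of genus $n>0$. We may arrange for the map $\Sigma\to Y$ to be constant on an open interval of $\partial\Sigma$ between any two cyclically consecutive letters. A \emph{filling} of $F$ is such a map together with a non-empty selection of these intervals, called \emph{stops}. Their points are \emph{stop points}.

An \emph{arc} is a properly embedded interval in $\Sigma$ whose endpoints are stop points. A directed arc maps to a loop in $Y$, and so has a \emph{value} in $H$. Its \emph{length} is the length of this value. An arc is \emph{essential} if it does not cut a disk off $\Sigma$.

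A \emph{band} is an embedded rectangle with two opposite \emph{sides} in $\partial\Sigma$, whose other two edges, its \emph{ends}, are essential arcs. Any essential arc can be thickened to a band whose ends have the same value as the arc. A \emph{band system} $\cB$ is a finite set of disjoint bands, and its \emph{pieces} are the closures of the components of its complement. It is \emph{reduced} if no piece is a disk containing exactly two ends, these belonging to different bands. Its \emph{weight} is the total length of its ends plus the number of letters of $F$ not on its sides.

Every boundary component of a piece $T$ contains an interval of stop points. So $T$ can be cut into a single disk $P$ along $1-\chi(T)$ disjoint arcs which miss the bands. \emph{We always choose these cutting arcs to have least total length.} We regard $P$ as a polygon. Its \emph{inner edges} are the band ends in $T$ and two copies of each cutting arc. They alternate with \emph{outer edges}, which are intervals of $\partial\Sigma$. A \emph{chord} is an arc in $P$ joining interior points of two different outer edges.

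Lift the map $P\to Y$ to the universal cover of $Y$. This sends the stop points of $P$, among them the corners, to vertices of the Cayley graph, and we measure distances between stop points there. A chord from $x$ to $y$ then has length $d(x,y)$.

\begin{lemma}\label{lem:poly}
The polygons of a reduced band system have the following properties.
\begin{enumerate}[(i)]
\item\label{it:count} If $n=1/2$ there is one polygon, with two inner edges. Otherwise each polygon has between $3$ and $4n$ inner edges. In both cases there are at most $K$ inner edges in all.
\item\label{it:ess} Every chord is essential.
\item\label{it:exch} If the edge $yz$ of $P$ is a copy of a cutting arc, and $x$ is a stop point of $P$, then
\[\min\{d(x,y),d(x,z)\}\le2\gp{y}{z}{x}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:count} A piece $T$ containing $j$ ends gives a polygon with $e=j+2-2\chi(T)$ inner edges. Since $1-2n=\sum\chi(T)-|\cB|$, we have $\sum(e-2)=4n-2$. If $\cB$ is empty, there is one polygon and $e=4n\le K$. Otherwise $j\ge1$, so $e\ge3$ unless $T$ is a disk and $j\le2$. In that case $T$ contains both ends of one band, because ends are essential and $\cB$ is reduced. Then $\Sigma$ is the union of $T$ and this band, so $n=1/2$ and $e=2$. If instead $e\ge3$ for every piece, then $n\ge1$, $e\le4n$ and $\sum e\le3\sum(e-2)=K$.

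\ref{it:ess} A chord has an inner edge on each side of it in $P$. A disk cut off $\Sigma$ by the chord would therefore contain a band end or a cutting arc, and this would be inessential. But band ends are essential, and cutting arcs do not separate.

\ref{it:exch} Let $c$ be the cutting arc. Move $x,y,z$ within their stops to distinct interior points of outer edges, so that one of the three intervals into which they divide $\partial P$ is a small neighbourhood of the given copy of $c$. The other copy of $c$ lies in one of the other two intervals, say the one from $x$ to $y$. The chord $xy$ separates the two copies, so cutting $P$ along $xy$ and regluing along $c$ gives a disk. Thus $xy$ could replace $c$ as a cutting arc, and minimality gives $d(x,y)\ge d(y,z)$. Hence $2\gp{y}{z}{x}\ge d(x,z)$.
\end{proof}

\subsection{Construction of an extension}

\begin{lemma}\label{lem:ext}
Let $\cB$ be a non-empty reduced band system in a filling $\Sigma$ of $F$, of type $\pm$ and genus $n=\genus^\pm_H(F)$. Suppose that the boundary word, read from any stop, is $H$-minimal and cyclically reduced. Then there are a Wicks form $W$ of type $\pm$ and genus $n$, a specialisation $U$ of $W$, of genus $k$, and an extension $\psi$ of $U$ of type $\pm$ and genus $n-k$, such that $\psi(U')$ is the boundary word read from some stop. The length of $\psi$ is at most the weight of $\cB$.
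\end{lemma}

\begin{proof}
By an isotopy, slide the last corner of each band side forward along $\partial\Sigma$ until no letter separates it from the next band side. Passing a letter adds at most $1$ to the length of one end, so the weight does not increase. Now every letter lies on a side.

Give each band a name and a direction from one end to the other. Recording the sides met along $\partial\Sigma$, with signs, gives a quadratic word $U$. Replacing each piece by disks, one for each of its boundary components, turns $\Sigma$ into $N_U$. If the cutting arcs are thickened to bands as well, we obtain in the same way a word $W$ with $\Sigma\cong N_W$, and $U$ is a specialisation of $W$. The degrees of the vertices of $\Gamma_W$ are the numbers of inner edges of the polygons. So $W$ is a Wicks form, by Lemma \ref{lem:poly}\ref{it:count}.

Label each side in $\cB$ by the word it carries, and each end by an $H$-minimal word for its value. Then \ref{it:a} holds because each band maps to $Y$, and \ref{it:b} holds by hypothesis.

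The vertices of $\Gamma_U$ correspond to the boundary components of the pieces. Let each piece $T$ determine a class, of the type of $T$, oriented as $\partial T$ when $T$ is orientable. The words of this class bound $T$. They bound no surface of the same type and smaller genus, since substituting it for $T$ would give $\genus^\pm_H(F)<n$. So $\Sigma$ is the surface of the extension, and $g+k=n$ by \eqref{eq:surface}. Finally, $g_i=0$ only if the corresponding piece is a disk, so \ref{it:c} follows from Lemma \ref{lem:poly}\ref{it:count}.
\end{proof}

\begin{remark}
The lemma remains true if $\genus^-_H$ is allowed the value $0$, as in \cite{DF}. The only pieces affected are those of genus $1/2$ whose words also bound a planar surface. Replace such a piece by the planar surface with a cross-cap added beside a stop, on which the map is constant. Then add a band with empty labels through the cross-cap. The piece becomes planar, and the weight and the type of $\Sigma$ are unchanged.
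\end{remark}

\subsection{Length of the extension}

It remains to find band systems of small weight. We treat long words first.

\begin{proposition}\label{prop:long}
Let $F$ be a shortest word in its conjugacy class, with $|F|>K(4\lambda+1)$. Then any genus $n$ filling of $F$, with a stop after every letter, contains a non-empty reduced band system of weight at most $K(6\lambda+1)$.
\end{proposition}

\begin{proof}
Among the band systems whose ends all have length at most $2\lambda$, choose $\cB$ to meet as many stops as possible and, subject to this, to have as few bands as possible. It is reduced, since otherwise two bands and a disk between them could be merged into one band.

We claim that each outer edge carries at most $4\lambda+1$ letters. If not, some outer edge $uv$, of a polygon $P$, contains a stop with more than $2\lambda$ letters on either side. This stop meets no band; let $x$ be a point of it. Outer edges lift to geodesics, so $\gp{u}{v}{x}=0$ and $d(x,u),d(x,v)>2\lambda$. There are fewer than $8n$ other edges of $P$, so by \eqref{eq:chain} one of them, $yz$ say, has $\gp{y}{z}{x}\le\lambda$. This edge contains a stop point $x'$ with $d(x,x')\le2\lambda$:
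\begin{itemize}
\item if it is an outer edge, by \eqref{eq:near};
\item if it is a band end, because $d(x,y)+d(x,z)\le d(y,z)+2\lambda\le4\lambda$;
\item if it is a copy of a cutting arc, by Lemma \ref{lem:poly}\ref{it:exch}.
\end{itemize}
As $x'\ne u,v$, the point $x'$ lies on an outer edge other than $uv$. Moving it within its stop if necessary, we obtain a chord $xx'$ of length at most $2\lambda$, which is essential by Lemma \ref{lem:poly}\ref{it:ess}. Thickening it adds a band which meets a new stop. This contradicts the choice of $\cB$ and proves the claim.

There are at most $K$ outer edges and at most $K$ ends. So at most $K(4\lambda+1)$ letters lie off the bands. Hence $\cB$ is non-empty, and its weight is at most $K(4\lambda+1)+2\lambda K$.
\end{proof}

For a short word we need only one short essential arc. We show that if all chords are long then their values all start in the same direction, so that a conjugation shortens them.

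\begin{proposition}\label{prop:short}
Let $F$ bound a surface $\Sigma$ of genus $n$, with $f=|F|\le K(4\lambda+1)$. Then $F$ has a filling on $\Sigma$, with a single stop placed before the first letter, which contains a system of one band of weight at most $2K(12\lambda+M+4)$.
\end{proposition}

\begin{proof}
It suffices to find such a filling with an essential arc of length at most
\begin{equation}\label{eq:target}
2f+2M+4\lambda+2.
\end{equation}
Indeed, as $K\ge2$, the resulting weight is at most $5f+4M+8\lambda+4\le K(24\lambda+2M+7)$.

Take any filling with this one stop, let $P$ be the polygon of the empty band system, and put $m=4n$. The cutting arcs divide the stop into $m+1$ intervals. In order around $P$ these lift to vertices $1=x_0,x_1,\dots,x_m=F$, where $x_{j-1}$ and $x_j$ are joined by an inner edge. The values of the chords are the elements
\[e_{ij}=x_i^{-1}x_j,\qquad i\ne j,\quad\{i,j\}\ne\{0,m\}.\]
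Let $E$ be the set of these elements, let $a\in E$ be shortest, and put $D=|a|$. Chords are essential, so we may assume that $D>2f+4\lambda$.

Make $E$ a graph by joining $e_{ij}$ to $e_{i,j+1}$ whenever both are defined, with subscripts modulo $m+1$. Adjacent elements $u,v$ satisfy $\gp{u}{v}{1}\ge D/2$. For $j<m$ this is Lemma \ref{lem:poly}\ref{it:exch}, and for $j=m$ it holds because $d(x_m,x_0)\le f\le D$. For fixed $i$, the $e_{ij}$ form a path with at most $m-1$ edges. The paths belonging to two neighbouring intervals of the stop have an element in common, namely the value of the cutting arc which starts between those intervals. So the graph is connected and has fewer than $m^2$ edges. Since $\delta\lceil\log_2m^2\rceil\le2\lambda-2\delta$, inequality \eqref{eq:chain} gives
\[\gp{u}{v}{1}\ge t:=\lfloor D/2-2\lambda+2\delta\rfloor\qquad\text{for all }u,v\in E.\]
Note that $f\le t\le D/2$. For $u\in E$, let $u(t)$ denote the point at distance $t$ from $1$ on any geodesic $[1,u]$. By thinness, any two such points are within $\delta$ of each other.

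Put $b=e_{m1}$ and $w=b(t)$. As $a$ and $a^{-1}$ both belong to $E$,
\[|w^{-1}aw|\le D-2t+2\delta\le4\lambda-2\delta+2.\]
Also $Fb=e_{01}\in E$. Since $t\ge f$, the point $Fw$ of $[F,Fb]$ is within $\delta$ of the point of $[1,Fb]$ at the same distance from $Fb$, and that point is within $f$ of $(Fb)(t)$. Hence $d(w,Fw)\le f+2\delta$. By Lemma \ref{lem:conj} there is $r\in H$ with $r^{-1}Fr=_Hw^{-1}Fw$ and $|r|\le f+\delta+M$.

The element $rw^{-1}$ commutes with $F$. Conjugate the homomorphism $\pi_1(\Sigma)\to H$, based at the stop, by this element. The new homomorphism still sends the boundary to $F$, so it is induced by another filling on $\Sigma$. The essential arc which had value $a$ now has value $r(w^{-1}aw)r^{-1}$, whose length is at most \eqref{eq:target}.
\end{proof}

\subsection{Bounding the length of $R$}

Call a word $F$ \emph{near} $h$ if $h=_HRFR^{-1}$ for some $R$ with $|R|\le|h|/2+2\delta$.

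\begin{lemma}\label{lem:R}
Let $h\ne1$ and let $f$ be the least length of a conjugate of $h$.
\begin{enumerate}[(i)]
\item\label{it:R1} If $f\le4\delta$, then some $H$-minimal, cyclically reduced word of length at most $4\delta$ is near $h$.
\item\label{it:R2} If $f>4\delta$, then every word $F$ of length $f$ conjugate to $h$ is near $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:R1} If a shortest word conjugate to $h$ is near $h$, take that word. If not, Lemma \ref{lem:conj} gives $y$ with $|y|\le(|h|+1)/2$ and $|y^{-1}hy|\le4\delta$. Write an $H$-minimal word for $y^{-1}hy$ as $pFp^{-1}$, with $F$ cyclically reduced. As $F$ is non-empty, $|p|\le2\delta-1/2$, and we take $R=yp$.

\ref{it:R2} Let $x$ be a shortest element such that $x^{-1}hx$ is represented by a cyclic permutation of $F$. This permutation labels a geodesic $[x,hx]$. For each vertex $q$ of it, $q$ and $h^{-1}q$ are competitors of $x$. So $[x,hx]$ stays at distance at least $|x|$ from both $1$ and $h$, and \eqref{eq:near} gives
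\[\alpha:=\gp{1}{hx}{x}\le\delta,\qquad\beta:=\gp{h}{x}{hx}\le\delta.\]
Some vertex $p$ of $[x,hx]$ satisfies $p^{-1}hp=_HF$. We may take $R$ to be $p$ or $h^{-1}p$, so it suffices to show that $p$ is within $|h|/2+2\delta$ of $1$ or of $h$.

Since $\gp{h}{hx}{x}=f-\beta>\alpha+\delta$, inequality \eqref{eq:chain} gives $\gp{1}{h}{x}\le\alpha+\delta$. That is,
\begin{equation}\label{eq:R}
|x|+d(x,h)\le|h|+2\alpha+2\delta.
\end{equation}
As $d(x,h)=|x|+f-2\beta\ge|x|+2\delta$, it follows that $|x|\le|h|/2+\delta$. So we are done if $p$ is within $\delta$ of $x$ or of $hx$. Otherwise $s=d(x,p)$ lies between $\alpha$ and $f-\beta$, and the thin triangles $1,x,hx$ and $h,x,hx$ give
\[d(1,p)\le|x|+s-2\alpha+\delta,\qquad d(h,p)\le d(x,h)-s+\delta.\]
By \eqref{eq:R}, the sum of these two distances is at most $|h|+4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be a shortest word conjugate to $h$. Its cyclic permutations are $H$-minimal and cyclically reduced. If $|F|>K(4\lambda+1)$, they are all near $h$, by Lemma \ref{lem:R}\ref{it:R2}. Apply Proposition \ref{prop:long} to a filling of $F$ of type $\pm$ and genus $n$, and then apply Lemma \ref{lem:ext}.

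Otherwise Lemma \ref{lem:R} provides an $H$-minimal, cyclically reduced word near $h$, of length at most $K(4\lambda+1)$. Apply Proposition \ref{prop:short} to this word, and then Lemma \ref{lem:ext}; a system of one band is reduced. Since there is only one stop, $\psi(U')$ is this word itself.

In both cases $\psi$ has length at most $2K(12l+M+4)$, because $\lambda\le l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DF}]
If the stated property holds for $n$, then $F$ bounds a surface of type $\pm$ and genus $n$. This surface is $N_W$ in case \ref{it:1}, and is given by \eqref{eq:surface} in case \ref{it:2}. Hence $\genus^\pm_H(h)\le n$. Conversely, if $\genus^\pm_H(h)$ is finite, then the property holds for $n=\genus^\pm_H(h)$, by Theorem \ref{thm:main}. So the genus of $h$ is the least $n$ with the property.
\end{proof}

\end{document}
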